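\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathrm{n}\widehat{\mathrm{TL}}_N}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ttt}{\mathbf{t}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmnn}{Theorem}

\title{The center of the affine nilTemperley-Lieb algebra\\ via alternating words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Benkart and Meinel that
determines the center of the affine nilTemperley-Lieb algebra. It uses neither a
normal form nor a faithful representation. Instead, it comes down to the fact that
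an alternating word in $x,y$ which begins and ends with $xy$ is a power of $xy$.
\end{abstract}

\section{Introduction}

The aim of this note is to compute the center of the affine nilTemperley-Lieb
algebra $\A$ directly from its defining relations. The answer is due to Benkart and
Meinel \cite{BM}, and theirs is the only earlier proof we know. Our argument has a
single tool: we delete from a word all letters except two neighbouring generators.
With it, we show that commuting with one suitably chosen monomial already forces a
given term of a central element to be a power of that monomial.

Let $\kk$ be a field and $N\geq3$. The unital $\kk$-algebra $\A$ has generators
$a_i$, $i\in\ZZ/N\ZZ$, and relations
\[
a_i^2=0,\qquad a_ia_{i\pm1}a_i=0,\qquad a_ia_j=a_ja_i\quad\text{if } j\neq i\pm1 .
\]
Four strands of earlier work bear on our proof.

\begin{itemize}
\item $\A$ \emph{acts on the quantum cohomology of Grassmannians.}

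Postnikov \cite{Po} introduced the algebra in this setting and found $N-1$ central
elements. They are essentially the elements $\ttt_k$ below.

\item \emph{The center can be read off from a representation on particle configurations.}

Benkart and Meinel show that a central element acts by a polynomial in a parameter
$q$ on the configurations with a given number of particles. They conclude by the
faithfulness of this action \cite[Prop.~9.1]{KS}. Their proof of faithfulness
\cite[Sec.~8]{BM} is the longest part of the argument. It requires a normal form
algorithm, an injective labelling of the normal forms, and an induction on the number
of particles. We bypass all of this. We do keep their special monomials, the input
configuration that they attach to a monomial, and their way of comparing two
configurations that differ by one move.

\item \emph{The nonzero monomials are the alternating ones.}

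This criterion goes back to Green \cite{G1}; see also \cite[Prop.~2.1]{BJN} and
\cite[Lem.~8.1]{BM}. That a word is determined up to commutations by its restrictions
to noncommuting pairs of letters is the projection lemma for partially commutative
monoids (see \cite{CP}); it is also used in \cite[Sec.~8]{BM}. Thus
Lemma~\ref{lem:words} is known, and we prove it for completeness. The shortest-factor
argument in its part (a) is the one in \cite[Prop.~3.3]{G2}.

\item \emph{The center of the affine nilCoxeter algebra is a ring of invariants.}

It consists of the symmetric group invariants in the span of the translations; see
Benson and Lim \cite[Thm.~5.7]{BL}. This does not determine the center of the quotient
$\A$, but our proof exhibits the same pattern, and Lemma~\ref{lem:c}(b) is the
analogue of a commutation rule in \cite[Sec.~4]{BL}.
\end{itemize}

The note is arranged as follows. Section~\ref{sec:notation} fixes notation, and
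Section~\ref{sec:words} describes the monomials of $\A$ by two-letter words.
Section~\ref{sec:special} treats the monomials $c_I$, written $a(\hat I)$ in \cite{BM}.
Here $I$ is a nonempty proper subset of $\ZZ/N\ZZ$, and $c_I$ is the product of all the
generators, each taken once, with $a_{i-1}$ to the left of $a_i$ exactly when $i\in I$.
Section~\ref{sec:center} proves the main result, which is \cite[Thm.~5.5]{BM}:

\begin{thmnn}
Put $\ttt_k=(-1)^{k-1}\sum_{|I|=k}c_I$ for $1\leq k\leq N-1$. Then $\A$ has center
\[
\mathsf C_N=\langle 1,\ttt_1,\dots,\ttt_{N-1}\rangle\ \cong\
\frac{\kk[\ttt_1,\dots,\ttt_{N-1}]}{(\ttt_k\ttt_\ell\mid k\neq\ell)} .
\]
\end{thmnn}

In Section~\ref{sec:action} we verify the accompanying statement of \cite{BM}: the
monomial $c_I$ acts as $(-1)^{|I|-1}q$ times the projection onto the configuration $I$,
so that $\ttt_k$ acts by $q$ on configurations of $k$ particles and by zero on all
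others. None of our proofs relies on a cited result.

We never divide by a scalar, so $\kk$ may be replaced by any nonzero commutative ring.
Over a noncommutative ground ring $R$, the same proof determines the elements that
commute with all the $a_i$, and the center consists of those among them whose
coefficients are central in $R$.

\section{Notation}\label{sec:notation}

The indices $i,j$ lie in $\ZZ/N\ZZ$. We write $\cP$ for the set of nonempty proper
subsets of $\ZZ/N\ZZ$, and $s_i$ for the transposition of $i$ and $i+1$. A
\emph{monomial} is an element of $\A$ represented by a word in the letters $a_i$; the
empty word represents $1$. A \emph{factor} of a word is a block of consecutive letters.

The \emph{projection} $\pi_i(w)$ of a word $w$ is the word in $x,y$ obtained by the
substitution
\[
a_{i-1}\mapsto x,\qquad a_i\mapsto y,\qquad \text{all other letters deleted.}
\]
Thus $\pi_i(uv)=\pi_i(u)\pi_i(v)$, and the letter $a_i$ appears as $y$ in $\pi_i$, as
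$x$ in $\pi_{i+1}$, and in no other projection. We put $\pi(w)=(\pi_i(w))_i$. A word in
$x,y$ is \emph{alternating} if it has no factor $xx$ or $yy$. A word in the $a_i$ is
\emph{alternating} if all its projections are.

\section{Alternating words}\label{sec:words}

The next lemma lets us carry out every computation in $\A$ on projections.

\begin{lemma}\label{lem:words}\leavevmode
\begin{itemize}
\item[(a)] A word that is not alternating is zero in $\A$.
\item[(b)] Words $u,v$ with $\pi(u)=\pi(v)$ are equal in $\A$.
\item[(c)] Alternating words with pairwise different values of $\pi$ are linearly
independent in $\A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a word has a factor $a_iua_i$ in which $u$ misses $a_{i-1}$ or misses
$a_{i+1}$. Take a shortest factor of this kind, over all $i$. By symmetry, assume that
$u$ misses $a_{i-1}$. By minimality $u$ contains no $a_i$. Hence, again by minimality,
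it contains at most one $a_{i+1}$. Its other letters commute with $a_i$, so moving the
two letters $a_i$ inwards produces $a_i^2$ or $a_ia_{i+1}a_i$.

(b) We use induction on the length of $u$. If $u$ is empty, so is $v$. If $u=a_iu'$,
then $\pi_i(v)$ begins with $y$ and $\pi_{i+1}(v)$ begins with $x$. So $v$ contains
$a_i$, and no $a_{i\pm1}$ precedes its first $a_i$. Commute this letter to the front.
Commutations do not change $\pi$, so we obtain a word $a_iv'$ with $\pi(v')=\pi(u')$,
and induction applies.

(c) Consider the vector space whose basis is the set of $N$-tuples of words in $x,y$.
Map the free algebra on the $a_i$ linearly to this space, sending an alternating word
$w$ to $\pi(w)$ and every other word to $0$. Words that differ by a commutation have
the same image. A word with a factor $a_i^2$ or $a_ia_{i\pm1}a_i$ is not alternating,
because $i-1\neq i+1$ for $N\geq3$. Hence the map descends to $\A$, and (c) follows.
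\end{proof}

Consequently, a word is nonzero in $\A$ exactly when it is alternating, and the nonzero
monomials form a basis of $\A$. Each of them has well-defined projections and is
determined by them. Cancelling in each projection, we obtain for monomials $u,v,w$:
\begin{equation}\label{eq:cancel}
uw=vw\neq0\quad\text{or}\quad wu=wv\neq0\qquad\Longrightarrow\qquad u=v .
\end{equation}

\section{Special monomials}\label{sec:special}

For $I\in\cP$, split $I$ and its complement into maximal runs of cyclically consecutive
indices. Define $c_I$ by writing first the generators with index outside $I$, each run
in decreasing order, and then those with index in $I$, each run in increasing order.
This is the monomial of \cite[Lem.~4.8]{BM}. All we need to know about it is that
\begin{equation}\label{eq:c}
\pi_i(c_I)=\begin{cases}xy&\text{if } i\in I,\\ yx&\text{if } i\notin I.\end{cases}
\end{equation}

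\begin{example}
For $N=6$ and $I=\{0,1,4\}$ we have $c_I=(a_3a_2)(a_5)\cdot(a_0a_1)(a_4)$. The
projections $\pi_0,\dots,\pi_5$ are $xy,\ xy,\ yx,\ yx,\ xy,\ yx$.
\end{example}

\begin{lemma}\label{lem:c}
Let $I,J$ range over $\cP$ and $n$ over the positive integers.
\begin{itemize}
\item[(a)] The $c_I^n$ are distinct nonzero monomials, and $c_Ic_J=0$ for $I\neq J$.
\item[(b)] We have $a_ic_I^n=c_{s_iI}^n\,a_i$. This monomial is nonzero if and only if
$i\in I$ and $i+1\notin I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The projections of $c_I^n$ are $(xy)^n$ and $(yx)^n$. They alternate, and they
determine $I$ and $n$. If $i$ lies in just one of $I$ and $J$, then $\pi_i(c_Ic_J)$ is
$xyyx$ or $yxxy$.

(b) Multiplication by $a_i$ attaches $y$ to $\pi_i$ and $x$ to $\pi_{i+1}$. By
\eqref{eq:c}, each of the two sides is therefore alternating exactly when $i\in I$ and
$i+1\notin I$. If this fails, both are zero. If it holds, both have $i$th projection
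$y(xy)^n=(yx)^ny$ and $(i+1)$st projection $x(yx)^n=(xy)^nx$, and their other
projections are those of $c_I^n$.
\end{proof}

\section{Description of the center}\label{sec:center}

We first find out which monomials can occur in a central element.

\begin{prop}\label{prop:support}
Every central element $z$ of $\A$ is a linear combination of $1$ and the powers $c_I^n$.
\end{prop}

\begin{proof}
Let $w\neq1$ be a basis monomial with nonzero coefficient in $z$, and put
\[
I=\{\,i\mid \pi_i(w)\text{ ends with }y\,\}.
\]
If a word for $w$ ends with $a_j$, then $j\in I$ and $j+1\notin I$, so $I\in\cP$. By
\eqref{eq:c}, the product $wc_I$ is alternating, hence nonzero. By \eqref{eq:cancel}, its
coefficient in $zc_I$ equals the coefficient of $w$ in $z$. Since $zc_I=c_Iz$, it follows
that
\[
wc_I=c_Iu\qquad\text{for some monomial } u .
\]
So the alternating word $\pi_i(wc_I)$ both begins and ends with $\pi_i(c_I)\in\{xy,yx\}$,
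and is therefore a power of it. Thus $\pi_i(w)=\pi_i(c_I)^{n_i}$ for some $n_i\geq0$. Now
$n_i$ and $n_{i+1}$ both count the letters $a_i$ in $w$, so all the $n_i$ equal one number
$n$. Hence $\pi(w)=\pi(c_I^n)$, that is, $w=c_I^n$.
\end{proof}

It remains to compare coefficients. Recall that $\ttt_k=(-1)^{k-1}\sum_{|I|=k}c_I$.

\begin{thm}\label{thm:center}\leavevmode
\begin{enumerate}
\item The elements $1$ and $\ttt_k^n$, for $1\leq k\leq N-1$ and $n\geq1$, form a basis of
the center $\mathsf C_N$ of $\A$.
\item Each $\ttt_k$ generates a polynomial ring, $\ttt_k\ttt_\ell=0$ for $k\neq\ell$, and
\[
\mathsf C_N=\kk\oplus\ttt_1\kk[\ttt_1]\oplus\dots\oplus\ttt_{N-1}\kk[\ttt_{N-1}]\ \cong\
\frac{\kk[\ttt_1,\dots,\ttt_{N-1}]}{(\ttt_k\ttt_\ell\mid k\neq\ell)} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
1. Lemma~\ref{lem:c}(a) gives $\ttt_k^n=\pm\sum_{|I|=k}c_I^n$, so the listed elements are
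linearly independent. They are central by Lemma~\ref{lem:c}(b), because $s_i$ permutes the
subsets of size $k$.

Conversely, let $z$ be central, and write $z=\lambda+\sum_{I,n}\lambda_{I,n}c_I^n$ by
Proposition~\ref{prop:support}. Lemma~\ref{lem:c}(b) yields
\[
0=a_iz-za_i=\sum_{n\geq1}\ \sum_{I:\ i\in I,\ i+1\notin I}
(\lambda_{I,n}-\lambda_{s_iI,n})\,a_ic_I^n .
\]
The monomials in this sum are nonzero, and they are distinct by \eqref{eq:cancel}, so their
coefficients vanish. Whenever $s_iI\neq I$, one of $I$ and $s_iI$ occurs as an index of the
sum. Hence $\lambda_{I,n}=\lambda_{s_iI,n}$ for all $i$, $I$ and $n$. The $s_i$ generate all
permutations of $\ZZ/N\ZZ$, so $\lambda_{I,n}$ depends only on $|I|$ and $n$. Thus $z$ is a
linear combination of $1$ and the $\ttt_k^n$.

2. Lemma~\ref{lem:c}(a) gives $\ttt_k\ttt_\ell=0$ for $k\neq\ell$. So the displayed quotient
maps to $\mathsf C_N$, and by part 1 its basis of monomials goes to a basis.
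\end{proof}

\section{The action on particle configurations}\label{sec:action}

With the center known, we describe how it acts on the module $\V$ of \cite{KS,BM}. This is
the free $\kk[q]$-module with basis $v(J)$, where $J\subseteq\ZZ/N\ZZ$ is viewed as the set
of occupied sites on a circle. One sets $a_iv(J)=0$ unless $i\in J$ and $i+1\notin J$, in
which case
\[
a_iv(J)=\begin{cases}v(s_iJ)&\text{if } i\neq0,\\
(-1)^{|J|-1}q\,v(s_0J)&\text{if } i=0.\end{cases}
\]
Apply a word $w$ to $v(J)$ letter by letter, from right to left. Each $x$ in $\pi_i(w)$ needs
site $i$ to be empty and fills it, and each $y$ needs it to be occupied and empties it. No
other letter involves this site. Therefore
\begin{equation}\label{eq:act}
w\,v(J)\neq0\iff
\begin{array}{l}
w\text{ is alternating, and each nonempty }\pi_i(w)\\
\text{ends with }y\text{ if }i\in J\text{ and with }x\text{ if }i\notin J.
\end{array}
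\end{equation}
In particular $a_i^2$ and $a_ia_{i\pm1}a_i$ act as zero. Distinct generators that are not
neighbours involve disjoint sites, so their actions commute. Thus $\V$ is an $\A$-module.

\begin{prop}\label{prop:action}
For $I\in\cP$ we have $c_Iv(I)=(-1)^{|I|-1}q\,v(I)$, and $c_Iv(J)=0$ for all $J\neq I$. Hence
$\ttt_kv(J)$ equals $q\,v(J)$ if $|J|=k$, and is zero otherwise.
\end{prop}

\begin{proof}
By \eqref{eq:c} and \eqref{eq:act}, we have $c_Iv(J)\neq0$ exactly when $J=I$. In that case
every site changes its state twice, and the single letter $a_0$ contributes the factor
$(-1)^{|I|-1}q$.
\end{proof}

\begin{remark}
We did not need the faithfulness of $\V$, but \eqref{eq:act} gives it as well. Let $w$ be a
basis monomial with nonzero coefficient in $z\in\A$, and let $J$ be the set of $i$ for which
$\pi_i(w)$ ends with $y$. Then $w\,v(J)=\pm q^dv(K)$ for some $d$ and $K$. If $d_i$ is the
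number of letters $a_i$ in $w$, then $d_0=d$, and $d_{i-1}-d_i$ is the change in occupation of
site $i$ from $J$ to $K$. So $(J,K,d)$ determines the length of each alternating word
$\pi_i(w)$, and by \eqref{eq:act} also its last letter. Hence no other monomial sends $v(J)$ to
$\pm q^dv(K)$, and $z\,v(J)\neq0$.
\end{remark}

\end{document}
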